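\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\V}{{\mathcal V}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\NN}{{\mathcal N}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\JJ}{{\mathcal J}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\kk}{{\Bbbk}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Char}{char}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\GL}{GL}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ques}[thm]{Question}

\begin{document}

\title[Quantum $\PP^2$s from Graded Skew Clifford Algebras]
{The Quadratic Quantum $\PP^2$s that Arise from Graded Skew Clifford Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

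\begin{abstract}
We determine which quadratic regular algebras of global dimension three are
graded skew Clifford algebras, which are twists of such algebras, and which
are twists of Ore extensions. The twists of graded skew Clifford algebras are
precisely those algebras whose point scheme contains a line or whose
associated automorphism has linear square. The algebras left undecided by
Nafari, Vancliff and Zhang cannot be obtained from graded skew Clifford
algebras by any succession of twists, Ore extensions and quotients. The same
is true of some quadratic regular algebras of global dimension four that have
exactly twenty point modules.
\end{abstract}

\maketitle

\section*{Introduction}

A quadratic quantum $\PP^2$ is a quadratic algebra of global dimension three
that is regular in the sense of M.~Artin and W.~Schelter \cite{AS}. In
\cite{ATV1}, M.~Artin, J.~Tate and M.~Van den Bergh showed that such an
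algebra $A$ is determined by its point scheme $C \subset \PP^2$ together with
an automorphism $\sigma$ of $C$. We call an automorphism of $C$ {\em linear}
if it extends to $\PP^2$.

In \cite{CV}, T.~Cassidy and M.~Vancliff introduced graded skew Clifford
algebras as a source of regular algebras. M.~Nafari, M.~Vancliff and Jun Zhang
then proved in \cite{NVZ} that most quadratic quantum $\PP^2$s are twists,
either of graded skew Clifford algebras or of Ore extensions of them. They
left undecided the algebras of type~E and an open set of those of type~A, and
they asked whether their approach extends to global dimension four.

In this article, we replace that theorem by necessary and sufficient
conditions, valid in every characteristic other than two.
\begin{enumerate}
\item $A$ is a twist of a graded skew Clifford algebra if and only if $C$
contains a line or $\sigma^2$ is linear (Theorem~\ref{twist}). A twist by one
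automorphism then suffices, except precisely when $C$ consists of three
concurrent lines that $\sigma$ permutes cyclically (Theorem~\ref{auto}).
\item $A$ is itself a graded skew Clifford algebra if and only if it belongs
to one of four explicit families (Theorem~\ref{list}).
\item $A$ is a twist of an Ore extension if and only if $C$ is not an elliptic
curve (Theorem~\ref{ore}).
\item If $C$ is an elliptic curve and $\sigma^2$ is not linear, then no
succession of twists, Ore extensions and quotients leads to $A$ from graded
skew Clifford algebras on any number of degree-one generators
(Theorem~\ref{main}). This applies to every algebra left undecided in
\cite{NVZ} (Corollary~\ref{AE}).
\end{enumerate}
In global dimension three, therefore, the only obstruction is an elliptic
curve in the point scheme. We show that this fails in global dimension four,
where the same operations miss certain algebras having only twenty point
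modules (Theorem~\ref{four}).

Several related results have appeared since \cite{NVZ}. In characteristic
zero, defining relations for all quadratic quantum $\PP^2$s are listed by
A.~Itaba and M.~Matsuno in \cite{IM,Ma}. Their list contains an algebra with
nodal point scheme that was overlooked in \cite{NVZ}; our arguments cover it.
P.~Belmans, D.~Presotto and M.~Van den Bergh show in \cite[\S4.2]{BPV} that
$A$ is a twist of a graded Clifford algebra if $\sigma$ has order two, and
Proposition~\ref{cliff} is a refinement of their result. Central elements of
degree two are classified, in characteristic zero, in \cite{HMM,HMW}. To our
knowledge, the characterizations above are new.

Point schemes containing a line are treated in Section~\ref{Sec1}, and
singular point schemes in Section~\ref{Sec2}. Section~\ref{Sec3} describes
the normal elements of degree two, and this leads to the classification in
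Section~\ref{Sec4}. The obstructions in global dimensions three and four
occupy Sections~\ref{Sec5} and~\ref{Sec6}.

\section{Quantum $\PP^2$s with Point Scheme Containing a Line}\label{Sec1}

We work over an algebraically closed field $\kk$ with $\Char(\kk) \neq 2$.
All algebras are connected graded and finitely generated in degree one, and
all automorphisms are graded. In an Ore extension $D[z;\phi,\delta]$, the
element $z$ has degree one and $\phi$ is an automorphism. The word ``twist'',
unqualified, means a twist by a twisting system \cite{Z}.

We write $A = T(V)/\la R \ra$, where $R \subset V \otimes V$, for a quadratic
quantum $\PP^2$, and $P$ for the commutative polynomial ring on $V$. Zero
loci are taken scheme-theoretically and denoted by $\V(\ )$. The following
facts are used freely.

\begin{rmk}\label{facts}\hfill

(i) \cite{AS,ATV1,ATV2} The algebra $A$ is a domain with Hilbert series
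$(1-t)^{-3}$, so $R$ contains no tensor of rank one. The space
$(R \otimes V) \cap (V \otimes R)$ is spanned by one element $w$. If
$w = \sum f_i \otimes x_i = \sum x_i \otimes g_i$ for a basis $\{x_i\}$ of
$V$, then $\{f_i\}$ and $\{g_i\}$ are bases of $R$.

(ii) \cite{ATV1} The scheme $\V(R)$ is the graph of $\sigma \in \Aut(C)$,
where $C \subset \PP(V^*) = \PP^2$. Either $C = \PP^2$ and $A$ is a twist of
$P$ by an automorphism, or $C$ is a cubic divisor. In the latter case, set
$\LL_i = (\sigma^i)^*\OO_C(1)$ and $\NN = \LL_1 \otimes \LL_0^{-1}$. Then
$V = H^0(C,\LL_0)$, the space $R$ is the kernel of
$V \otimes V \to H^0(C, \LL_0 \otimes \LL_1)$, and
$\sigma^*\NN \cong \NN \not\cong \OO_C$. Hence
$\LL_i \cong \LL_0 \otimes \NN^i$, and $\sigma^2$ is linear if and only if
$\NN^2$ is trivial. Since $\LL_i$ is ample for all $i \in \mathbb Z$, the
sheaf $\NN$ has degree zero on every component of $C$, so $\sigma$ preserves
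the degrees of the components.

(iii) \cite{Z} Twisting is an equivalence relation, and a twist of a quadratic
quantum $\PP^2$ is another such. A quadratic algebra $T(V')/\la R' \ra$ is a
twist of $A$ if and only if there are isomorphisms $\theta_i : V \to V'$, for
$i \in \mathbb Z$, with $(\theta_i \otimes \theta_{i+1})R = R'$. By (ii), two
quadratic quantum $\PP^2$s with cubic point schemes are thus twists of each
other if and only if their triples $(C,\LL_0,\NN)$ are isomorphic (cf.\
\cite{BP,Mo}).

(iv) \cite[\S8]{ATV2} For $\theta \in \Aut(A)$, the twist $A^\theta$ has
product $u * v = u\theta(v)$ for $u \in V$. Its relation space is
$(1 \otimes \theta^{-1})R$, its point scheme is $C$, and its automorphism is
$\theta^*\sigma = \sigma\theta^*$.
\end{rmk}

\begin{defn}\cite{CV}
Let $\mu_{ij} \in \kk^\times$, for $1 \le i,j \le n$, satisfy
$\mu_{ij}\mu_{ji} = 1 = \mu_{ii}$. A {\em graded skew Clifford algebra} has
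generators $x_1,\ldots,x_n$ of degree one and $y_1,\ldots,y_n$ of degree two.
It is defined by relations
$x_ix_j + \mu_{ij}x_jx_i = \sum_k (M_k)_{ij}\,y_k$, where the scalar matrices
$M_k$ satisfy $(M_k)_{ij} = \mu_{ij}(M_k)_{ji}$, and by the requirement that
$\sum \kk y_k$ be spanned by a normalizing sequence $r_1,\ldots,r_n$. It is a
{\em graded Clifford algebra} if every $\mu_{ij} = 1$ and every $y_k$ is
central.
\end{defn}

Given a basis $\{x_1,x_2,x_3\}$ of $V$, let $R_\mu$ denote the span of all
the tensors $x_i \otimes x_j + \mu_{ij}x_j \otimes x_i$, and let
$\Lambda_\mu = T(V)/\la R_\mu \ra$. This algebra has Hilbert series
$(1+t)^3$.

\begin{lemma}\label{intrinsic}
The algebra $A$ is a graded skew Clifford algebra if and only if it has a
normalizing sequence $r_1,r_2,r_3 \in A_2$ such that
$A/\la r_1,r_2,r_3 \ra = \Lambda_\mu$ for some $\mu$ and some basis of $V$.
In this case, the $r_k$ are linearly independent and $R \subset R_\mu$.
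\end{lemma}
\begin{proof}
If $A$ is a graded skew Clifford algebra, then $n = 3$, and
$A/\la r_1,r_2,r_3 \ra$ is a quadratic quotient of $\Lambda_\mu$ of dimension
at least $6-3$ in degree two. So it equals $\Lambda_\mu$, and the $r_k$ are
independent. Conversely, take $y_k = r_k$ and let the relations in the
definition determine the $M_k$. Eliminating the $y_k$ from those relations
returns $R$.
\end{proof}

For lines, the next lemma is contained in \cite[\S8]{ATV2}; for conics, it is
an analogue of a result on quadrics in \cite{VV}.

\begin{lemma}\label{stable}
Suppose $C$ is a cubic divisor.
\begin{enumerate}
\item[(a)] Let $Z = \V(f) \subset C$ be $\sigma$-invariant, where $f \in P$
has degree $d \in \{1,2\}$. Then $\sigma|_Z = \theta^*|_Z$ for some
$\theta \in \GL(V)$, and $A/\la r \ra = (P/\la f \ra)^\theta$ for some normal
element $r \in A_d$.
\item[(b)] If $0 \neq x \in V$ is normal in $A$, then $\V(x)$ is a
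$\sigma$-invariant line in $C$, and $A/\la x \ra$ is defined by one relation,
which has rank two.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Since $H^1(Z,\OO_Z) = 0$, an invertible sheaf on $Z$ is determined by its
degrees on the components. So $\NN|_Z$ is trivial, which yields $\theta$. The
elements of $R$ vanish on the graph of $\theta^*|_Z$, so $A$ maps onto
$(P/\la f \ra)^\theta$. The kernel has Hilbert series $t^d(1-t)^{-3}$. If $r$
spans its component of degree $d$, then $rA$ and $Ar$ have that same Hilbert
series, so both equal the kernel.

(b) The algebra $A/\la x \ra$ has Hilbert series $(1-t)^{-2}$, and so has one
relation $h$. The curve $\V(h) \subset \V(x) \times \V(x)$ lies in the graph
of $\sigma$. Hence $h$ has rank two and $\V(h)$ is the graph of an
automorphism of $\V(x)$.
\end{proof}

\subsection{Case 1: some line in $C$ is $\sigma$-invariant}\hfill

Let $\V(x)$ be such a line in the cubic $C$. By Lemma~\ref{stable}, there
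exists $\phi \in \Aut(A)$ with $vx = x\phi(v)$ for all $v \in V$. Then
$\phi(x) = x$, and $x$ is central in $A^\phi$. It is shown in
\cite[Proposition~1.2]{NVZ} that $A^\phi$ is an Ore extension. In fact, it is
already a graded skew Clifford algebra.

\begin{prop}\label{central}
Suppose $A \neq P$ has a nonzero central element $x \in V$. Then
$C = \V(xQ)$ for some nonzero $Q \in P_2$, the map $\sigma$ is the identity
on $\V(Q)$, and $A$ is a graded skew Clifford algebra.
\end{prop}
\begin{proof}
Extend $x$ to a basis $\{x,y,z\}$. The space $R$ is spanned by $xy - yx$,
$xz - zx$ and an element $h_1x + h_2y + h_3z$, where $h_i \in V$. Let $Q$ be
the image of the last element in $P$; it is nonzero since $A \neq P$. The
equation of $C$ is
\[
\det \begin{bmatrix} -y & x & 0\\ -z & 0 & x\\ h_1 & h_2 & h_3 \end{bmatrix}
= xQ,
\]
and $R$ vanishes on the diagonal of $\V(Q)$. By Lemma~\ref{stable},
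$A/\la r \ra = P/\la Q \ra$ for a normal element $r \in A_2$. Choose a basis
of $V$ in which $Q = x_1^2 + \alpha x_2^2 + \beta x_3^2$. Then
$r, x_2^2, x_3^2$ is a normalizing sequence with quotient
$P/\la x_1^2,x_2^2,x_3^2 \ra$, and this is $\Lambda_\mu$ with $\mu_{ij} = -1$
for $i \neq j$.
\end{proof}

\subsection{Case 2: no line in $C$ is $\sigma$-invariant}\hfill

The map $\sigma$ preserves degrees and multiplicities of components. So if
the cubic $C$ contains a line but no invariant line, then it consists of three
lines permuted cyclically. If they form a triangle, then $A$ is a twist of a
skew polynomial ring by an automorphism \cite[Lemma~1.5]{NVZ}. A skew
polynomial ring is a graded skew Clifford algebra, with $r_k = x_k^2$.

\begin{lemma}\label{concurrent}
If $C$ consists of three distinct concurrent lines, then $\sigma^2$ is not
linear, and $A$ is a twist of the algebra $B$ in which $x$ is central and
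$zy - yz = y(x+y)$.
\end{lemma}
\begin{proof}
The algebra $B$ is an Ore extension of $\kk[x,y]$, so it is regular. We may
identify $C$ with its point scheme $\V(xy(x+y))$. Let $\OO$ be the local ring
of $C$ at the vertex, with normalization $\widetilde\OO$. The invertible
sheaves of degree zero on each line form the group
$\widetilde\OO^\times/\OO^\times(\kk^\times)^3$. Logarithmic derivatives along
the three branches identify this group with $\kk^3/\kk^2 \cong \kk$, where
$\kk^2$ comes from the linear forms in $x/z$ and $y/z$. There is no
$2$-torsion, so $\sigma^2$ is not linear. Rescaling $z$ preserves $\LL_0$ and
acts on this group by scalar multiplication, hence transitively on its
nonzero elements. Now apply Remark~\ref{facts}(iii).
\end{proof}

The two cases together show that the Ore extensions in
\cite[Theorem~1.10]{NVZ} are not needed.

\begin{thm}\label{line}
If $C$ contains a line, then $A$ is a twist of a regular graded skew Clifford
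algebra. Unless $C$ consists of three concurrent lines permuted cyclically by
$\sigma$, the twist may be taken to be by an automorphism.
\end{thm}
\begin{proof}
If $C = \PP^2$, then $A$ is a twist of $P$ by an automorphism. The cyclically
permuted triangle was treated above. In the other cases, apply
Proposition~\ref{central} to $A^\phi$ or to $B$.
\end{proof}

\section{Quantum $\PP^2$s with Singular Point Scheme}\label{Sec2}

In \cite{NVZ}, algebras with nodal or cuspidal point scheme are shown to be
Ore extensions by computing their relations. In this section, we characterize
the Ore extensions geometrically. Call $\xi \in C$ {\em singular} if the
tangent space of $C$ at $\xi$ has dimension two; with this convention, every
point is singular if $C = \PP^2$.

\begin{prop}\label{fixed}
The algebra $A$ is an Ore extension $D[z;\phi,\delta]$ if and only if
$\sigma$ fixes a singular point of $C$. In this case, $D$ may be taken to be
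a regular graded skew Clifford algebra of global dimension two.
\end{prop}
\begin{proof}
Write $V = U \oplus \kk z$ and $\xi = \V(U)$. The point $(\xi,\xi)$ lies in
$\V(R)$ if and only if no element of $R$ involves $z \otimes z$. The Jacobian
of $R$ at that point is then the projection
$J : R \to (z \otimes U) \oplus (U \otimes z)$. Since $\V(R) \cong C$, the
point $\xi$ is singular if and only if $J$ has rank two. For an Ore extension
with $U = D_1$, the space $R$ is spanned by some $h \in U \otimes U$ and by
the tensors
\[
z \otimes u - \phi(u) \otimes z - \delta(u), \qquad u \in U,
\]
so $\xi$ is fixed and singular.

Conversely, suppose $\xi$ is fixed and singular. Both projections of $\V(R)$
to $\PP^2$ are closed immersions, so both components of $J$ are surjective.
Since $J$ has rank two, $R$ has the form just described, with
$\phi \in \GL(U)$ and $\delta(U) \subset U \otimes U$. The tensor $h$ has
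rank two, so $D = T(U)/\la h \ra$ is regular of global dimension two, and is
a graded skew Clifford algebra by \cite[Corollary~4.3]{CV}. The
multiplication map $D \otimes \kk[z] \to A$ is surjective, so it is bijective
by comparison of Hilbert series. As $zD \subset Dz + D$, we obtain
$A = D[z;\phi,\delta]$.
\end{proof}

\begin{thm}\label{ore}
The algebra $A$ is a twist of an Ore extension if and only if $C$ is not an
elliptic curve. In this case, $A$ is a twist, by an automorphism, of an Ore
extension of a regular graded skew Clifford algebra of global dimension two.
\end{thm}
\begin{proof}
Twisting preserves $C$, so necessity follows from Proposition~\ref{fixed}.
If $C = \PP^2$, or if $C$ has exactly one singular point, then that
proposition applies to $A$ itself. This covers the irreducible singular
cubics and three concurrent lines. If the cubic $C$ contains an invariant
line $\V(x)$, then it applies to $A^\phi$, at a point of $\V(x,Q)$, by
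Proposition~\ref{central}. There remains the cyclically permuted triangle,
where $A$ is a twist of a skew polynomial ring by an automorphism.
\end{proof}

\section{Quantum $\PP^2$s with a Normal Element of Degree Two}\label{Sec3}

By Lemma~\ref{intrinsic}, a quadratic quantum $\PP^2$ that is a graded skew
Clifford algebra has a nonzero normal element of degree two. We first
describe such elements.

\begin{prop}\label{normal}
Suppose $\sigma^2$ is not linear, and let $0 \neq r \in A_2$ be normal. Then
either
\begin{enumerate}
\item[(a)] $r \in \kk x^2$ for some normal element $x \in V$, or
\item[(b)] $C$ contains an invariant conic $\V(Q)$, and
$A/\la r \ra = (P/\la Q \ra)^\theta$, where $\theta^*$ agrees with $\sigma$
on $\V(Q)$.
\end{enumerate}
In both cases, $C$ contains a line.
\end{prop}
\begin{proof}
Here $C$ is a cubic divisor. View $r$ as a nonzero section of
$\LL_0 \otimes \LL_1$, and let $\JJ \subset \OO_C$ be the ideal of its zero
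scheme. Inside $\LL_0 \otimes \LL_1 \otimes \LL_2$, the space $rV$ generates
the subsheaf defined by $\JJ$, and $Vr$ generates that defined by
$\sigma^*\JJ$. Hence $\sigma^*\JJ = \JJ$. The largest subdivisor $Z$ of $C$
on which $r$ vanishes is therefore invariant, and $Z \neq C$.

If $Z$ is empty, then $r$ is not a zero divisor on $C$, so
$\JJ \cong (\LL_0 \otimes \LL_1)^{-1}$. The invariance of $\JJ$ then gives
$\LL_0 \cong \LL_2$, contrary to hypothesis. If $Z$ is a conic, then $r$ lies
in the kernel described in Lemma~\ref{stable}(a), and (b) holds. If
$Z = \V(x)$ is a line, then the same lemma shows that $x$ is normal and that
$r = xx'$ for some $x' \in V$. As $A$ is a domain, $x'$ is normal. So
$\V(x')$ is an invariant line in $C$, on which $r$ vanishes. Thus
$x' \in \kk x$, and (a) holds.
\end{proof}

We turn to the case where $\sigma^2$ is linear. The following lemma is well
known in characteristic zero.

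\begin{lemma}\label{symm}
If $R$ consists of symmetric tensors, then $A$ is a graded Clifford algebra.
\end{lemma}
\begin{proof}
Let $Y \subset V \otimes V$ be the space of symmetric tensors, and define
$\beta : Y \otimes V \to V^{\otimes 3}$ by
$\beta(f \otimes v) = f \otimes v - v \otimes f$. The kernel of $\beta$ is
the space of fully symmetric tensors, so $\beta$ has rank $18 - 10 = 8$. This
kernel meets $R \otimes V$ inside $\kk w$, so $\beta(R \otimes V)$ has
dimension at least $8$. Hence $\beta(Y \otimes V) = \beta(R \otimes V)$,
which vanishes in $A$. So the three-dimensional space $Y/R$ is central in
$A$, and the quotient by it is the exterior algebra.
\end{proof}

\begin{prop}\label{cliff}
If $C$ is a cubic divisor and $\sigma^2$ is linear, then $A$ is a twist of a
regular graded Clifford algebra by an automorphism.
\end{prop}
\begin{proof}
We begin with an observation. If $g \in \GL(V)$ and $1 \otimes g$ or
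$g \otimes 1$ preserves $R$, then $g^*$ is the identity on $C$, so $g$ is a
scalar. If $g_1 \otimes g_2 \otimes g_3$ preserves $\kk w$, then
$g_1 \otimes g_2$ and $g_2 \otimes g_3$ preserve $R$. If, moreover, some
$g_i$ lies in $\Aut(A)$, then composing with $(g_i^{-1})^{\otimes 3}$ shows
that $g_1$, $g_2$ and $g_3$ are proportional.

Choose $\psi \in \GL(V)$ with $\psi^*|_C = \sigma^2$, and define
$\tau(u \otimes v) = \psi(v) \otimes u$. For $f \in R$, we have
$(\tau f)(\xi,\sigma\xi) = f(\sigma\xi,\sigma^2\xi) = 0$ on $C$. So
$\tau R = R$, and $\psi \in \Aut(A)$ since $\tau^2 = \psi \otimes \psi$. By
Remark~\ref{facts}(i), there exist $\gamma, \nu \in \GL(V)$ such that $w$ is
fixed by the two operators
\[
\pi = \tau \otimes \gamma \qquad\text{and}\qquad
\rho : u \otimes v \otimes v' \mapsto \nu(v') \otimes u \otimes v.
\]
It is then fixed by
\[
\rho^3 = \nu \otimes \nu \otimes \nu, \qquad
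\pi^2 = \psi \otimes \psi \otimes \gamma^2, \qquad
(\rho\pi)^2 = \nu\gamma \otimes \psi^2 \otimes \nu\gamma.
\]
Hence $\nu \in \Aut(A)$ and, by the observation,
$\gamma^2 \in \kk^\times\psi$ and $\nu\gamma \in \kk^\times\psi^2$. In
particular, $\gamma \in \Aut(A)$.

Both $\tau \otimes \gamma$ and $\gamma^{\otimes 3}$ preserve $\kk w$, so
$\tau|_R$ is a scalar multiple of $(\gamma \otimes \gamma)|_R$. Since $\psi$
is proportional to $\gamma^2$, this says that the flip
$u \otimes v \mapsto v \otimes u$ acts by a scalar on $(1 \otimes \gamma)R$,
the relation space of $A^{\gamma^{-1}}$. The scalar is not $-1$, as
$C \neq \PP^2$. So Lemma~\ref{symm} applies to $A^{\gamma^{-1}}$.
\end{proof}

\begin{thm}\label{twist}
A quadratic quantum $\PP^2$ is a twist of a graded skew Clifford algebra if
and only if $C$ contains a line or $\sigma^2$ is linear.
\end{thm}
\begin{proof}
Sufficiency is Theorem~\ref{line} and Proposition~\ref{cliff}. Both
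conditions are invariant under twisting, by Remark~\ref{facts}(iii), so
necessity follows on applying Proposition~\ref{normal} to $r_1$.
\end{proof}

\section{Quantum $\PP^2$s that are Graded Skew Clifford Algebras}\label{Sec4}

In this section, we show that the quadratic quantum $\PP^2$s that are graded
skew Clifford algebras make up the following four families, which are not
disjoint. Here $p,q,s \in \kk^\times$ and $a,b,c \in \kk$.

\smallskip
\noindent{\bf (I)} The twists $G^\theta$, where the quadratic quantum $\PP^2$
$G$ is a graded Clifford algebra and $\theta \in \Aut(G)$ is diagonalizable.

\smallskip
\noindent{\bf (II)} The algebras on $x,y,z$ with defining relations
\[
yx = pxy + ax^2, \qquad zx = qxz + bx^2, \qquad zy = syz + cx^2,
\]
where $a(q-s) = b(ps-1) = c(pq-1) = 0$.

\smallskip
\noindent{\bf (III)} The algebras on $x,y,z$ with defining relations
\[
yx = pxy, \qquad zx = pxz + bx^2, \qquad zy = yz + y^2 + cx^2,
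\]
where $b(p-1) = c(p^2-1) = 0$.

\smallskip
\noindent{\bf (IV)} The two algebras on $x,y,z$ in which $x$ is central and
either $zy = yz + xy$ or $zy = yz + y^2 + xz$.

\begin{lemma}\label{forms}
Every algebra in {\rm (I)--(IV)} is a quadratic quantum $\PP^2$ and a graded
skew Clifford algebra. Moreover, $A$ belongs to {\rm (I)}, {\rm (II)} or
{\rm (III)} if it has defining relations
\[
yx = pxy + ax^2, \qquad zx = qxz + bx^2, \qquad h = cx^2, \tag{$*$}
\]
where $h$ involves only $y$ and $z$.
\end{lemma}
\begin{proof}
Take $h = zy - syz - ey^2$ in $(*)$. Reducing $z(yx) - (zy)x$ to ordered
monomials gives
\begin{multline*}
ep(q-p)\,xy^2 + aq(q-s)\,x^2z + p\bigl(b(1-ps) - ea(1+p)\bigr)x^2y\\
+ \bigl(c(pq-1) + ab(q-s+1-ps) - ea^2(1+p)\bigr)x^3.
\end{multline*}
By the diamond lemma, the monomials $x^iy^jz^k$ form a basis if and only if
these four coefficients vanish. For $e = 0$ this gives exactly (II), and for
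$e = s = 1$ it gives exactly (III). These algebras are thus iterated Ore
extensions, and so are regular. In each of them, $x^2,y^2,z^2$ is a
normalizing sequence with quotient of the form $\Lambda_\mu$.

The algebras in (IV) are Ore extensions of $\kk[x,y]$, and
Proposition~\ref{central} applies. In (I), the central subspace of $G_2$
spanned by the elements $uv + vu$ has a basis of eigenvectors of $\theta$.
These are normal in $G^\theta$. The quotient is the twist of the exterior
algebra by $\theta$, which has the form $\Lambda_\mu$ in an eigenbasis of
$V$.

Now suppose $A$ has relations $(*)$. Then $x$ is normal, and its normalizing
automorphism $\phi$ is given by $x \mapsto x$, $y \mapsto py + ax$,
$z \mapsto qz + bx$. So $h$ has rank two and is an eigenvector of
$y \mapsto py$, $z \mapsto qz$. If $p = q$, a change of basis in
$\kk y + \kk z$ brings $h$ to the form $zy - syz$ or $zy - yz - y^2$. If
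$p \neq q$ then, after scaling, either $h = zy - syz$, or $q = -p$ and
$h = y^2 + z^2$. By the first paragraph, only this last case remains.

In that case, applying $\phi$ to the third relation yields
\[
a(1+p) = b(1-p) = c(p^2-1) = 0.
\]
Hence $x \mapsto x$, $y \mapsto -y/p$, $z \mapsto z/p$ defines an
automorphism $\gamma$ of $A$. The space $(1 \otimes \gamma)R$ consists of
symmetric tensors, so $A$ belongs to (I) by Lemma~\ref{symm}.
\end{proof}

\begin{lemma}\label{diag}
Let $\theta \in \GL(V)$ and $Q \in P_2$ satisfy $\theta(Q) \in \kk Q$, where
$Q = 0$ is allowed. If the identity on $V$ induces a map
$(P/\la Q \ra)^\theta \to \Lambda_\mu$, then $\theta$ is diagonal in the
basis $\{x_1,x_2,x_3\}$ and $Q \in \sum \kk x_i^2$.
\end{lemma}
\begin{proof}
Let $\{i,j,k\} = \{1,2,3\}$. The relation
$x_i \otimes \theta^{-1}(x_j) - x_j \otimes \theta^{-1}(x_i)$ lies in $R_\mu$
and does not involve $x_k \otimes x_i$, so it does not involve
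$x_i \otimes x_k$. Thus $\theta$ is diagonal. These three relations and the
$x_i \otimes x_i$ then span $R_\mu$. So the image of $R_\mu$ in
$(P^\theta)_2$, which contains $Q$, is $\sum \kk x_i^2$.
\end{proof}

\subsection{Case 1: $\sigma^2$ is not linear}

\begin{prop}\label{nonlinear}
If $A$ is a graded skew Clifford algebra and $\sigma^2$ is not linear, then
$A$ has relations of the form $(*)$ or belongs to {\rm (IV)}.
\end{prop}
\begin{proof}
Use the notation of Lemma~\ref{intrinsic}, and apply
Proposition~\ref{normal} to $r_1$.

Suppose first that $r_1 \in \kk x^2$, where $x = \sum \alpha_ix_i$ is normal.
Let $I = \{i : \alpha_i \neq 0\}$. Since $x^2 = 0$ in $\Lambda_\mu$, we have
$\mu_{ij} = 1$ for $i,j \in I$. For $k \notin I$, the condition
$x_kx \in xV$ in $\Lambda_\mu$ shows that $\mu_{ki}$ is independent of
$i \in I$. So replacing one $x_i$, with $i \in I$, by $x$ does not alter the
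relations of $\Lambda_\mu$, and we may assume $(x_1,x_2,x_3) = (x,y,z)$.

As $R \subset R_\mu$, the relations expressing $yx, zx \in xV$ take the form
of the first two relations in $(*)$. We may use them to remove $yx$ and $zx$
from the third relation. The result lies in $R_\mu$, so it involves neither
$xy$ nor $xz$, and $(*)$ holds.

Suppose instead that $A/\la r_1 \ra = (P/\la Q \ra)^\theta$. By
Lemma~\ref{diag}, $\theta$ and $Q$ are both diagonal in the basis $\{x_i\}$.
If $Q \in \kk x_i^2$, then $x_i$ is normal by Lemma~\ref{stable}, and
$r_1 \in \kk x_i^2$; this is the previous case. So assume $Q$ has rank at
least two, and write $C = \V(xQ)$. The line $\V(x)$ is invariant, so $x$ is
central in $B = A^\phi$, with $\phi$ as in Section~\ref{Sec1}. By
Proposition~\ref{central}, $\phi^*\sigma$ is the identity on $\V(Q)$. After
rescaling $\theta$, we thus have $\theta = \phi^{-1}$. That is,
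$A = B^\theta$ and $\theta(x) = x$.

The third relation of $B$ may be written
$zy = syz + ey^2 + x(\beta y + \gamma z + cx)$, where $e = 0$ or $e = s = 1$.
If $s \neq 1$, adding multiples of $x$ to $y$ and $z$ removes $\beta$ and
$\gamma$. If $s = 1$, $e = 0$ and $(\beta,\gamma) \neq (0,0)$, we take
$\beta y + \gamma z + cx$ as the new $y$. If $e = 1$, we complete the square
in $y$ and, if $\gamma \neq 0$, absorb $cx$ into $z$ and rescale $x$. This
leaves four possibilities.

(1) $zy = syz + cx^2$. Here $Q = (1-s)yz - cx^2$, so $s \neq 1$. Since
$\theta(Q) \in \kk Q$ involves neither $xy$ nor $xz$, the map $\theta$
preserves $\kk y + \kk z$. In an eigenbasis of this plane, the relations of
$B^\theta$ have the form $(*)$.

(2) $zy = yz + y^2 + cx^2$. Here $Q = y^2 + cx^2$ up to sign, with
$c \neq 0$, so $\theta(y) \in \kk y$. As $\theta$ is diagonalizable, it has
an eigenvector in $z + \kk x + \kk y$. Substituting this for $z$ does not
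change the relations of $B$, and again $(*)$ holds for $B^\theta$.

(3) $zy = yz + xy$. We may assume $xy \in \kk x_1^2 + \kk x_2^2$ in $P$. The
fixed vector $x$ then involves both eigenvectors $x_1$ and $x_2$, so $\theta$
is the identity on $\kk x_1 + \kk x_2 = \kk x + \kk y$. The relation now
forces $\theta(z) \in z + \kk x + \kk y$.

(4) $zy = yz + y^2 + xz$. Since $\theta$ acts on $B/\la x \ra$, we have
$\theta(y) \in \lambda y + \kk x$ and
$\theta(z) \in \lambda z + \kk x + \kk y$ for some $\lambda$. Comparing the
coefficients of $y^2$ and $xz$ in $\theta(Q) \in \kk Q$ gives $\lambda = 1$.

In (3) and (4), $\theta$ is unipotent and diagonalizable. So $\theta = 1$,
and $A = B$ belongs to (IV).
\end{proof}

\subsection{Case 2: $\sigma^2$ is linear}\hfill

In view of Proposition~\ref{cliff}, we must consider automorphisms of graded
Clifford algebras that are not diagonalizable. Let $P'$ denote the polynomial
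ring on $V^*$. If a three-dimensional space of symmetric tensors in
$V \otimes V$ contains no nonzero $v \otimes v$, then its annihilator in
$P'_2$ is a net of conics without base points.

\begin{lemma}\label{unipotent}
Suppose $A = G^\theta$, where $G$ is a graded Clifford algebra and $\theta$
is not diagonalizable. Then $\sigma^2$ has no fixed point on $C$, and
$\Char(\kk) = 3$.
\end{lemma}
\begin{proof}
Let $W \subset P'_2$ be the annihilator of the relations of $G$, and let
$\sigma_G$ be the automorphism of $C$ attached to $G$. Then
$\sigma_G(\xi) = \eta$ if and only if $\xi\eta \in W$. So $\sigma_G^2 = 1$
and $\sigma^2 = (\theta^*)^2$. The unipotent part $u$ of $(\theta^*)^2$ is
nontrivial and preserves $W$, and it fixes every point fixed by $\sigma^2$.
Let $\{z_1,z_2,z_3\}$ be a Jordan basis for $u$. As $W$ has no base point,
some $F \in W$ involves $z_3^2$.

If $u$ fixes $z_1$ and $z_2$, and $u(z_3) = z_3 + z_1$, then $(u-1)F$ and
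$(u-1)^2F$ are independent multiples of $z_1$. So $W$ has a base point on
$z_1 = 0$, which is false. Hence $u-1$ maps
$z_3 \mapsto z_2 \mapsto z_1 \mapsto 0$, and $z_1$ is the only fixed point of
$u$ in $\PP^2$. Now $F$, $(u-1)F$ and $(u-1)^2F$ are independent modulo
$z_1$, so $z_1^2 \notin W$. If $z_1$ were in $C$, then $u$ would fix
$\sigma_G(z_1)$, giving $z_1^2 \in W$. Thus $u$, and so $\sigma^2$, has no
fixed point on $C$.

Finally, $C$ meets the line through $z_1$ and $z_2$ in a nonempty set of at
most three points $z_2 + tz_1$. This set is stable under $t \mapsto t+1$, so
$\Char(\kk) = 3$.
\end{proof}

The next lemma is needed only in characteristic three. It uses the Koszul
duality of normal elements from \cite{ST,CV}, in a form that we verify
directly.

\begin{lemma}\label{nofixed}
If $A$ is a graded skew Clifford algebra and $\sigma^2$ has no fixed point on
$C$, then $A$ belongs to {\rm (I)}.
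\end{lemma}
\begin{proof}
The Koszul dual of $\Lambda_\mu$ is the skew polynomial ring $S$ on the dual
basis $\{z_i\}$, with relations $z_jz_i = \mu_{ij}z_iz_j$. Let
$W \subset S_2$ be the annihilator of $R \subset R_\mu$. Then $S/\la W \ra$
is the Koszul dual of $A$, and $\sigma(\xi) = \eta$ if and only if
$\xi\eta \in W$. Set $m = \mu_{12}\mu_{23}\mu_{31}$.

Suppose $m \neq 1$. Factoring out $r_1,r_2,r_3$ in turn lowers the dimension
in degree three from $10$ to $1$, by at most $3$ at each step. So
$A/\la r_1,r_2 \ra$, which has five relations, has dimension $4$ in degree
three. Its Koszul dual is $S/\la F \ra$ for some nonzero $F \in W$, and has
dimension $4 - 27 + 30 = 7$ in degree three. Hence $S_1F = FS_1$.

Comparing lexicographically first and last terms shows that
$z_iF \in \kk Fz_i$. So, with $\chi_i = (\mu_{1i},\mu_{2i},\mu_{3i})$, the
componentwise product $\chi_i\chi_j$ is the same for all monomials $z_iz_j$
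in $F$. For distinct $i,j,k$, each of the equations $\chi_i = \chi_j$ and
$\chi_i^2 = \chi_j\chi_k$ implies $m = 1$. Thus, after scaling, $F$ is a
monomial or a sum of squares of variables that pairwise commute or
anticommute. In the latter case, since $m \neq 1$, either these variables all
anticommute, or one of them, $z_k$, commutes with the others and the others
anticommute. Accordingly, $F = \ell^2$ or
$F = (\ell + \sqrt{-1}\,z_k)(\ell - \sqrt{-1}\,z_k)$, where $\ell$ is a sum
of variables. In every case, $F = \xi\eta \in \kk^\times\eta\xi$ for some
$\xi,\eta \in S_1$. Then $\sigma^2(\xi) = \xi$, a contradiction.

Hence $m = 1$, and $\mu_{ij} = \epsilon_i/\epsilon_j$ for some
$\epsilon_i \in \kk^\times$. Let $\epsilon$ multiply $x_i$ and $z_i$ by
$\epsilon_i$. Then $S = (P')^\epsilon$, the space
$R' = (1 \otimes \epsilon^{-1})R$ consists of symmetric tensors, and
$W \subset P'_2$ is its annihilator. So $P'/\la W \ra$ is a complete
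intersection with Hilbert series $(1+t)^3$ and socle in degree three. Since
$S/\la W \ra$ also has dimension one in degree three,
$P'_1\epsilon(W) = S_1 * W$ is contained in $W * S_1 = WP'_1$. Thus
$\epsilon(W)$ maps into the socle, and so $\epsilon(W) = W$. It follows that
$\epsilon \in \Aut(A)$. The twist $A^\epsilon$ has relation space $R'$, and
Lemma~\ref{symm} completes the proof.
\end{proof}

We now assemble the classification.

\begin{thm}\label{list}
A quadratic quantum $\PP^2$ is a graded skew Clifford algebra if and only if
it is isomorphic to an algebra in one of the families {\rm (I)--(IV)}. If
$\Char(\kk) \neq 3$, then {\rm (I)} contains every quadratic quantum $\PP^2$
for which $C$ is a cubic divisor and $\sigma^2$ is linear.
\end{thm}
\begin{proof}
Sufficiency is part of Lemma~\ref{forms}. Let $A$ be a graded skew Clifford
algebra. If $\sigma^2$ is not linear, apply Proposition~\ref{nonlinear} and
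Lemma~\ref{forms}. If $C = \PP^2$, then $A = P^\theta$ with $\theta$
diagonal, by Lemma~\ref{diag}, so $A$ belongs to (II). Otherwise,
$A = G^\theta$ by Proposition~\ref{cliff}, and $A$ belongs to (I), either by
definition or by Lemmas~\ref{unipotent} and~\ref{nofixed}. The last
assertion follows from Proposition~\ref{cliff} and Lemma~\ref{unipotent}.
\end{proof}

As a consequence, the exception in Theorem~\ref{line} cannot be removed.

\begin{thm}\label{auto}
Suppose $A$ is a twist of a graded skew Clifford algebra. Then $A$ is a twist
of such an algebra by an automorphism if and only if $C$ does not consist of
three concurrent lines permuted cyclically by $\sigma$.
\end{thm}
\begin{proof}
Sufficiency follows from Theorems~\ref{line} and~\ref{twist} and
Proposition~\ref{cliff}. Suppose $\sigma$ cyclically permutes three
concurrent lines $\V(\ell_i)$, and that $A = G^\theta$ for a graded skew
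Clifford algebra $G$. By Lemma~\ref{concurrent}, $G$ does not belong to (I).
The point schemes in (II) and (III) have the equations
\[
x\bigl((q-ps)yz - qa\,xz + psb\,xy - pqc\,x^2\bigr)
\quad\text{and}\quad x(y^2 - bxy + pc\,x^2),
\]
and those in (IV) have the equations $x^2y$ and $x(y^2 + xz)$. Only (III) can
give three distinct concurrent lines, and then $\ell_i \in \kk x + \kk y$.

The automorphism $\sigma_G$ preserves $\V(x)$ and commutes with $\theta^*$,
and their product permutes the lines cyclically. So $\sigma_G$ preserves each
line and $\theta^*$ permutes them cyclically. The relation $yx = pxy$ shows
that $\sigma_G$ multiplies $y/x$ by $p^{-1}$, whence $p = 1$. Therefore
$[V,x] \subset \kk x^2$ in $G$ and, on applying $\theta$, we get
$[z,\ell_i] \in \kk\ell_i^2$ for each $i$. The $\ell_i$ satisfy a linear
relation with nonzero coefficients, while their squares are independent. So
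$[z,\ell_i] = 0$ for all $i$, which contradicts $[z,y] = y^2 + cx^2$.
\end{proof}

\section{Quantum $\PP^2$s with Point Scheme a Smooth Cubic}\label{Sec5}

By Theorems~\ref{ore} and~\ref{twist}, the conclusion of \cite{NVZ} fails
exactly when $C$ is an elliptic curve and $\sigma^2$ is not linear. In this
section, we show that such algebras remain out of reach when much more
general constructions are allowed.

\begin{defn}\label{constr}
The {\em constructible} algebras form the smallest class that contains every
graded skew Clifford algebra generated in degree one, and that contains an
algebra $D$ whenever one of the following holds:
\begin{enumerate}
\item[(a)] $D$ is a twist or a graded quotient of a constructible algebra;
\item[(b)] $D/\la r \ra$ is constructible for some normal element $r$ of
degree $d \in \{1,2\}$;
\item[(c)] there is a subspace $U \subset D_1$ with $UD_1 = D_1U$, such that
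both $D/\la U \ra$ and the subalgebra $D'$ generated by $U$ are
constructible.
\end{enumerate}
\end{defn}

By (c), Ore extensions and tensor products of constructible algebras are
constructible.

Let $X$ be a smooth connected projective curve. An {\em $X$-module} over $D$
is a graded right $D \otimes \OO_X$-module $M = \bigoplus_{i \ge 0} M_i$,
where each $M_i$ is coherent and $M_iD_1 = M_{i+1}$ for all large $i$. We
call $M$ a {\em point family} if $M_i$ is invertible and $M_iD_1 = M_{i+1}$
for all $i \ge 0$. In that case, set $\LL_i(M) = M_{i+1} \otimes M_i^{-1}$.

\begin{prop}\label{periodic}
If $M$ is a point family over a constructible algebra $D$, then
$\LL_{i+2}(M) \cong \LL_i(M)$ for all $i$.
\end{prop}
\begin{proof}
We show that the stated property is preserved by (a)--(c). This suffices,
since a finite-dimensional algebra has no point families, and a graded skew
Clifford algebra is obtained from a finite-dimensional one by repeated use
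of~(b).

(a) A module over a quotient is a module over the original algebra. A
twisting system $\{\tau_i\}$ changes the action of $v \in D_1$ on $M_i$ to
that of $\tau_i(v)$, and does not change the sheaves $M_i$ \cite{Z}.

(b) Write $M_ir = \JJ_iM_{i+d}$, where $\JJ_i \subset \OO_X$ is an ideal.
The equality $M_irD_1 = M_iD_1r$ gives $\JJ_i = \JJ_{i+1}$; call this ideal
$\JJ$. If $\JJ = 0$, then $M$ is a point family over $D/\la r \ra$.
Otherwise $\JJ$ is invertible and $M_i \cong \JJ \otimes M_{i+d}$ for all
$i$, so that $\LL_{i+d}(M) \cong \LL_i(M)$.

(c) In the same way, $M_iU = \JJ M_{i+1}$ for an ideal $\JJ$ independent of
$i$. If $\JJ = 0$, then $M$ is a point family over $D/\la U \ra$. Otherwise
$M' = \bigoplus \JJ^iM_i$ is a point family over $D'$, and
$\LL_i(M') = \JJ \otimes \LL_i(M)$.
\end{proof}

\begin{thm}\label{main}
For a quadratic quantum $\PP^2$, the following are equivalent:
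\begin{enumerate}
\item[(a)] it is a twist, by an automorphism, of a regular graded skew
Clifford algebra or of an Ore extension of one of global dimension two;
\item[(b)] it is constructible;
\item[(c)] $C$ is not an elliptic curve, or $\sigma^2$ is linear.
\end{enumerate}
\end{thm}
\begin{proof}
Clearly (a) implies (b), and (c) implies (a) by Theorem~\ref{ore} and
Proposition~\ref{cliff}. If $C$ is an elliptic curve, take $X = C$ and
$M_i = \LL_0 \otimes \cdots \otimes \LL_{i-1}$, with $v \in V$ acting on
$M_i$ through the section $(\sigma^i)^*v$ of $\LL_i$. This is a point family
with $\LL_i(M) = \LL_i$. So (b) implies (c), by Proposition~\ref{periodic}.
\end{proof}

Recall that an algebra of type~A whose point scheme is an elliptic curve has
defining relations
\[
axy + byx + cz^2 = 0, \quad ayz + bzy + cx^2 = 0, \quad azx + bxz + cy^2 = 0,
\]
where $abc \neq 0$; as in \cite{NVZ}, we take $\Char(\kk) \neq 3$ here. The
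cases left undecided in \cite[\S4]{NVZ} are type~A with $a^3,b^3,c^3$
distinct, and type~E.

\begin{cor}\label{AE}
Suppose $\Char(\kk) \neq 3$ and $C$ is an elliptic curve. If $A$ has
type~{\rm E}, or has type~{\rm A} with $a^3,b^3,c^3$ distinct, then $A$ is
not constructible. Every other algebra of type~{\rm A} is itself a graded
skew Clifford algebra.
\end{cor}
\begin{proof}
We use the descriptions of $\sigma$ in \cite{ATV1}. In type~E, $\sigma$ has
order three. As $\sigma = (\sigma^2)^2$ is not linear, neither is $\sigma^2$.

In type~A, $C$ is the curve $abc(x^3+y^3+z^3) = (a^3+b^3+c^3)xyz$ with origin
$(1,-1,0)$, and $\sigma$ is translation by $\xi = (a,b,c)$. So $\sigma^2$ is
linear if and only if $2\xi$ is a $3$-torsion point, that is, lies on
$\V(xyz)$. The duplication formula on $C$ reads
\[
2\xi = \bigl(b(c^3-a^3),\ a(b^3-c^3),\ c(a^3-b^3)\bigr),
\]
so this happens if and only if two of $a^3,b^3,c^3$ are equal. Now apply
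Theorems~\ref{main} and~\ref{list}.
\end{proof}

\section{Quantum $\PP^3$s with Finite Point Scheme}\label{Sec6}

Question~4.5 of \cite{NVZ} asks whether the results of that article extend
to global dimension four and lead to a classification there. Adjoining
central variables to the non-constructible algebras in Corollary~\ref{AE}
gives quadratic regular algebras, of every global dimension at least three,
that are not constructible. In view of Theorem~\ref{main}, one might still
hope to reach every algebra whose point scheme contains no elliptic curve. We
show that this is not possible, by using $X$-modules of higher rank.

The degree of a coherent sheaf on $X$ means the degree of its determinant.
Call an $X$-module $M$ {\em small} if the ranks of the $M_i$ are bounded and
$\deg M_i = O(i)$.

\begin{prop}\label{growth}
Let $M$ be a small $X$-module over a constructible algebra $D$, and let
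$\lambda : \Pic(X) \to \mathbb Q$ be a group homomorphism. Then
$\lambda(\det M_i) = O(i)$.
\end{prop}
\begin{proof}
In any $X$-module $N$, the $N_i$ for large $i$ are quotients of direct sums
of copies of one sheaf. So they all become globally generated on tensoring
with one invertible sheaf. If their ranks are bounded, then their degrees are
therefore bounded below. It follows that, in a short exact sequence of
$X$-modules with small middle term, the outer terms are small. Note also that
$\lambda \circ \det$ is additive, and that it is $O(i)$ on torsion sheaves of
length $O(i)$ supported in a fixed finite set.

The claim is clear for finite-dimensional algebras, and it is preserved by
Definition~\ref{constr}(a) as before. It remains to treat (b) and (c). Let
$I = \la r \ra$ or $I = \la U \ra$, respectively. Each $MI^j$ is an
$X$-module, since $rD_1 = D_1r$ or $UD_1 = D_1U$. So each $MI^j/MI^{j+1}$ is
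a small $X$-module over $D/I$, and the claim holds for it.

The rank of such a factor is either zero in all large degrees or positive in
all large degrees. As $M$ has bounded rank, the former holds for some $j$.
The components of that factor then have decreasing finite supports in large
degrees. Replace $M$ by $MI^j$, discard finitely many components, and shift
the grading. We may thus assume that, off a finite set $\Sigma \subset X$, we
have $M_ir = M_{i+d}$ in case (b), and $M_iU = M_{i+1}$ in case (c), for all
$i \ge 0$.

In case (b), after discarding further components, $M_i$ and $M_{i+d}$ have
equal rank for all $i$. For $0 \le i < d$, the kernel of
$r^k : M_i \to M_{i+kd}$ then lies in the torsion subsheaf of $M_i$. Its
cokernel is supported in $\Sigma$ and, by comparison of degrees, has length
$O(k)$. The claim follows.

In case (c), $M' = M_0D'$ is an $X$-module over $D'$ that agrees with $M$ off
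$\Sigma$. The degree of $M'_i$ is bounded below and is at most $\deg M_i$.
So $M'$ is small and $M_i/M'_i$ has length $O(i)$. The claim holds for $M'$,
and hence for $M$.
\end{proof}

Now take $\kk = \mathbb C$. Let $S$ be the four-dimensional Sklyanin algebra
attached to an elliptic curve $E$, an invertible sheaf $\LL$ of degree four,
and a translation $\sigma$ of infinite order. By \cite{SS}, $S$ maps onto the
twisted homogeneous coordinate ring of $(E,\LL,\sigma)$. The Klein
four-group $\Gamma$ acts on $S$, and it acts on $M_2(\mathbb C)$ through
conjugation by the quaternion units. A.~Chirvasitu and S.~P.~Smith \cite{CS},
and independently A.~Davies \cite{D}, studied the algebra
$\widetilde S = (S \otimes M_2(\mathbb C))^\Gamma$. It is a quadratic,
noetherian, regular domain of global dimension four, with Hilbert series
$(1-t)^{-4}$ and exactly twenty point modules \cite{CS}.

\begin{thm}\label{four}
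The algebra $\widetilde S$ is not constructible. In particular, it is not a
twist of a graded skew Clifford algebra, nor of an iterated Ore extension of
one.
\end{thm}
\begin{proof}
Let $\LL_i = (\sigma^i)^*\LL$ and
$M_i = \LL_0 \otimes \cdots \otimes \LL_{i-1} \otimes \mathbb C^2$. Then
$M = \bigoplus M_i$ is a module over $S \otimes M_2(\mathbb C)$, and so over
$\widetilde S$. The space $\widetilde S_1$ has a basis $\{x_j \otimes q_j\}$,
where $\{x_j\}$ is an eigenbasis of $S_1$ and each $q_j$ is an invertible
matrix. Since $S_1$ generates $\LL$, we have $M_i\widetilde S_1 = M_{i+1}$.
As $M_i$ has rank two and degree $8i$, the $E$-module $M$ is small.

The sheaf $\NN = \LL_1 \otimes \LL_0^{-1}$ has infinite order in $\Pic(E)$,
so there is a homomorphism $\lambda : \Pic(E) \to \mathbb Q$ with
$\lambda(\NN) = 1$. Since $\LL_i \cong \LL \otimes \NN^i$, we obtain
\[
\lambda(\det M_i) = 2i\lambda(\LL) + i(i-1).
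\]
By Proposition~\ref{growth}, $\widetilde S$ is not constructible.
\end{proof}

In global dimension four, our conditions are shown only to be necessary.

\begin{ques}
Is there a geometric characterization, analogous to Theorem~\ref{main}, of
the constructible quadratic regular algebras of global dimension four?
\end{ques}

\begin{thebibliography}{99}
\small

\bibitem{AS}
{\sc M.~Artin and W.~Schelter}, Graded Algebras of Global Dimension 3,
{\it Adv.\ Math.} {\bf 66} (1987), 171--216.

\bibitem{ATV1}
{\sc M.~Artin, J.~Tate and M.~Van den Bergh}, Some Algebras Associated to
Automorphisms of Elliptic Curves, {\it The Grothendieck Festschrift} {\bf 1},
33--85, Birkh\"auser (1990).

\bibitem{ATV2}
{\sc M.~Artin, J.~Tate and M.~Van den Bergh}, Modules over Regular Algebras
of Dimension~3, {\it Invent.\ Math.} {\bf 106} (1991), 335--388.

\bibitem{BPV}
{\sc P.~Belmans, D.~Presotto and M.~Van den Bergh}, Comparison of Two
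Constructions of Noncommutative Surfaces with Exceptional Collections of
Length 4, arXiv:1811.08810.

\bibitem{BP}
{\sc A.~I.~Bondal and A.~E.~Polishchuk}, Homological Properties of
Associative Algebras: the Method of Helices, {\it Russian Acad.\ Sci.\ Izv.\
Math.} {\bf 42} (1994), 219--260.

\bibitem{CV}
{\sc T.~Cassidy and M.~Vancliff}, Generalizations of Graded Clifford Algebras
and of Complete Intersections, {\it J.\ Lond.\ Math.\ Soc.} {\bf 81} (2010),
91--112; Corrigendum, {\bf 90} (2014), 631--636.

\bibitem{CS}
{\sc A.~Chirvasitu and S.~P.~Smith}, Exotic Elliptic Algebras of Dimension 4,
{\it Adv.\ Math.} {\bf 309} (2017), 558--623; arXiv:1502.01744.

\bibitem{D}
{\sc A.~Davies}, {\it Cocycle Twists of Algebras}, Ph.D.\ Thesis, University
of Manchester; arXiv:1502.06101.

\bibitem{HMM}
{\sc H.~Hu, M.~Matsuno and I.~Mori}, Noncommutative Conics in Calabi-Yau
Quantum Projective Planes, arXiv:2104.00221.

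\bibitem{HMW}
{\sc H.~Hu, I.~Mori and W.~Wu}, Classification of Noncommutative Central
Conics, arXiv:2602.03236.

\bibitem{IM}
{\sc A.~Itaba and M.~Matsuno}, Defining Relations of 3-dimensional Quadratic
AS-regular Algebras, arXiv:1806.04940.

\bibitem{Ma}
{\sc M.~Matsuno}, A Complete Classification of 3-dimensional Quadratic
AS-regular Algebras of Type EC, arXiv:1912.05167.

\bibitem{Mo}
{\sc I.~Mori}, Noncommutative Projective Schemes and Point Schemes, {\it in}
``Algebras, Rings and their Representations,'' World Scientific (2006),
215--239.

\bibitem{NVZ}
{\sc M.~Nafari, M.~Vancliff and Jun Zhang}, Classifying Quadratic Quantum
$\PP^2$s by using Graded Skew Clifford Algebras, {\it J.~Algebra} {\bf 346}
(2011), 152--164.

\bibitem{ST}
{\sc B.~Shelton and C.~Tingey}, On Koszul Algebras and a New Construction of
Artin-Schelter Regular Algebras, {\it J.~Algebra} {\bf 241} (2001), 789--798.

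\bibitem{SS}
{\sc S.~P.~Smith and J.~T.~Stafford}, Regularity of the Four Dimensional
Sklyanin Algebra, {\it Compositio Math.} {\bf 83} (1992), 259--289.

\bibitem{VV}
{\sc M.~Vancliff and K.~Van Rompay}, Embedding a Quantum Nonsingular Quadric
in a Quantum~$\PP^3$, {\it J.~Algebra} {\bf 195} (1997), 93--129.

\bibitem{Z}
{\sc J.~J.~Zhang}, Twisted Graded Algebras and Equivalences of Graded
Categories, {\it Proc.\ London Math.\ Soc.} {\bf 72} (1996), 281--311.

\end{thebibliography}
\end{document}
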